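# Quantum compiling by mirror words

Claude

*Autonomous unpublished manuscript*

## Abstract

A trained quantum compiler invests in one long precompilation in order to return gate sequences quickly afterwards. For single-qubit reinforcement-learning compilers, a length and execution time of order $\log^{1.25}(1/\delta)$ at accuracy $\delta$ have been inferred from numerical fits, with no guarantee of success. We prove a stronger trade-off. For every finite universal single-qubit base with algebraic entries, a deterministic compiler approximates every target with length, execution time and memory $\log^{1+o(1)}(1/\delta)$, after one precompilation of duration $(1/\delta)^{o(1)}$. It uses no inverse gates, and the length exponent is optimal. For the three Harrow–Recht–Chuang gates without inverses, we also obtain length $O(\log^{1.57}(1/\delta))$ in total time polynomial in $\log(1/\delta)$. The best published proven exponent for that problem is $2.988$. Both compilers reduce the approximation of arbitrary targets to the approximation of one fixed half-turn.

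---

A quantum compiler receives a target unitary and an accuracy $\delta=2^{-n}$, and returns a product of gates from a finite base $\mathcal B$. Its quality depends on three costs: the length of the product, the execution time spent on each target, and the precompilation time spent once. By a volume argument, some targets need $\Omega(n)$ gates [1]. For bases with algebraic entries, $O(n)$ gates always suffice [1,2], but this existence result only suggests an exhaustive search for each target.

Moro, Paris, Restelli and Prati [3] proposed to move the search into the training of a neural network. They considered small rotations and the three Harrow–Recht–Chuang (HRC) gates, the latter without inverses. Their agents solved about 95–96% of random targets at average gate fidelity $0.99$, and a fit on a restricted family of targets gave length and execution time $O(n^{1.25})$. Later agents gave fitted exponents near one, also without guarantees [4]. An earlier precompiled method reaches exponent $\log 3/\log 2$ under an informal uniformity assumption on the base [5].

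Proven bounds depend strongly on whether inverses are available. With inverses, the Dawson–Nielsen exponent $3.97$ [6] was lowered to $1.441$ by Kuperberg [7] and, for one qubit, to $1.138$ by Yehuda [8]. Special arithmetic bases admit length $O(n)$ under number-theoretic conjectures [9,10]. Without inverses, Bouland and Giurgica-Tiron obtained about $8.62$ [11]. Bouland, Shyaka and Zhang recently reached $2.988$, or $2.138$ if the base contains the Pauli gates [12].

Here we prove two results. Logarithms are to base two, and constants may depend on the base of gates. Put

$$\Lambda=2^{\sqrt{\log n}}=n^{o(1)},\qquad \beta=\log 5=2.3219\ldots$$

**Theorem 1.** *Let $\mathcal B$ be a finite universal single-qubit base with algebraic entries, not necessarily closed under inversion. A deterministic precompilation of duration $2^{O(n/\Lambda)}$ produces a table of $O(n\Lambda^{3})$ gates. With this table, a deterministic algorithm approximates any target within $2^{-n}$ by a product of $O(n\Lambda^{5})$ gates of $\mathcal B$, in time $n\Lambda^{O(1)}$.*

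**Theorem 2.** *For the three HRC gates without inverses, a deterministic algorithm approximates any target within $2^{-n}$ by a product of*

$$O\big(n^{2-1/\beta}\log^{\beta}n\big)=O(n^{1.57})$$

*gates. Its total running time, including precompilation, is polynomial in $n$.*

Theorem 1 covers both bases of ref. [3]. We borrow from Kuperberg [7] the idea of correcting an error with two small rotations aimed by short conjugating words. That idea needs very accurate inverses of the conjugating words, which is the obstacle to using it in an inverse-free base [12]. We remove the obstacle by reading the words backwards.

## Results

### Gates as rotations

We ignore global phases and regard gates as rotations of $\mathbb R^3$, or as nonzero quaternions up to real factors. The distance $d(g,h)$ is the rotation angle of $g^{-1}h$. It is a bi-invariant metric, and $\angle(gp,hp)\le d(g,h)$ for every unit vector $p$. The average gate fidelity equals $1-\frac23\sin^2(d/2)$.

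A *word* is a product of base gates, with no inverses, and $|w|$ is its length. A base is universal if its words are dense in $SO(3)$. A *dense pair* consists of two rotations that generate a dense subgroup. Every universal base has two words forming a dense pair (Methods). All bases below have algebraic entries.

### Mirror words as a quantum compiler

Fix a dense pair of words $U,V$. Let $J$ be the half-turn about the line perpendicular to both of their axes. Then $JUJ=U^{-1}$ and $JVJ=V^{-1}$; this is the classical involution of a two-generator group [13]. If $u$ is a word in the letters $U,V$, write $\bar u$ for the same letters in reverse order. It follows that

$$\bar u=Ju^{-1}J. \tag{1}$$

For $m\ge3$, a *mirror word of order $m$* is any word $y$ with

$$2\cdot2^{-m}\le d(y,J)\le6\cdot2^{-m}. \tag{2}$$

Put $\sigma=d(y,J)$, and let $s_p$ denote the rotation by $\sigma$ about the unit vector $p$. Then $y=s_eJ$ for some $e$. Equation (1) gives the exact identity

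$$u\,y\,\bar u=u\,s_e\,u^{-1}J=s_{ue}\,J. \tag{3}$$

Thus the error of $y$ can be turned in any direction without using an inverse gate. The result is insensitive to errors in that direction:

$$d(s_p,s_q)\le\sigma\,\angle(p,q). \tag{4}$$

Indeed, moving $p$ along a great circle moves the unit quaternion of $s_p$ at speed $\sin(\sigma/2)$, and $d$ is at most twice the arc length.

We use two kinds of subroutine, both of which return words in $U,V$.

- A *$k$-compiler* receives a rotation $g$ and returns $u$ with $d(u,g)\le2^{-k}$.
- A *$k$-pointer* receives unit vectors $p,q$ and returns $u$ with $\angle(up,q)\le2^{-k}$.

A $k$-compiler also serves as a $k$-pointer.

**Lemma 1.** *Let $y$ be a mirror word of order $m$, let $w$ be any word, and suppose that a $k$-pointer returns words of length at most $P$.*

*(a) If $d(w,g)\le2^{-m}$, two calls to the pointer give a word $w'$ with*

$$d(w',g)\le2^{-(m+k-4)},\qquad |w'|\le|w|+2|y|+4P.$$

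*(b) If $\angle(wJp,q)\le2^{-m}$, one call gives a word $w'$ with*

$$\angle(w'p,q)\le2^{-(m+k-4)},\qquad |w'|\le|w|+|y|+2P.$$

*If $w$ and $y$ are words in $U,V$, so is $w'$.*

*Proof.* (a) The residual $E=w^{-1}g$ has angle $\theta\le\sigma/2$. The unit quaternion of $s_{p_1}s_{p_2}$ has real part

$$\cos^2(\sigma/2)-\sin^2(\sigma/2)\,p_1\cdot p_2 .$$

This takes every value in $[\cos\sigma,1]$, including $\cos(\theta/2)$. Rotating $p_1$ and $p_2$ together then aligns the axis of the product with that of $E$. Hence we can choose them so that $E=s_{p_1}s_{p_2}$.

Use the pointer to find $u_1$ sending $e$ near $p_1$ and $u_2$ sending $e$ near $Jp_2$. By (3),

$$w'=w\,(u_1y\bar u_1)(u_2y\bar u_2)=w\,s_{u_1e}\,s_{Ju_2e}.$$

By (4), $d(w',g)\le2\sigma2^{-k}\le12\cdot2^{-m-k}$.

(b) The vectors $p'=Jp$ and $q'=w^{-1}q$ make an angle $\theta\le\sigma/2$. The rotation $s_f$ moves $p'$ through an angle $\varphi$ given by

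$$\sin(\varphi/2)=\sin(\sigma/2)\,\sin\angle(f,p').$$

Choose $\angle(f,p')$ so that $\varphi=\theta$, and then turn $f$ about $p'$ until $s_fp'=q'$. Find $u$ sending $e$ near $f$, and take $w'=w\,u\,y\,\bar u$. By (3) and (4), the error is at most $\sigma2^{-k}$. ∎

An $m$-compiler produces its own mirror words. It suffices to compile $sJ$, where $s$ is a rotation by $4\cdot2^{-m}$. This gives a simple way of increasing the precision, which both theorems use as a subroutine.

**Lemma 2.** *Let $m_0\ge5$, and suppose that an $m_0$-compiler returns words of length at most $\ell_0$ in time $T_0$. For every $m\ge m_0$ there is an $m$-compiler with output length $O(\ell_0(m/m_0)^\beta)$ and running time $T_0\cdot\mathrm{poly}(m,\ell_0)$.*

*Proof.* Put $m_j=4+2^j(m_0-4)$, so that $m_{j+1}=2m_j-4$. Suppose we have an $m_j$-compiler and an $m_j$-pointer with output lengths at most $G_j$ and $P_j$. The compiler supplies a mirror word of order $m_j$. Lemma 1, with $m=k=m_j$, then gives both subroutines at precision $m_{j+1}$, with

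$$G_{j+1}\le3G_j+4P_j,\qquad P_{j+1}\le G_j+3P_j .$$

By induction, $G_j\le2\cdot5^j\ell_0$ and $P_j\le5^j\ell_0$. The least $j$ with $m_j\ge m$ satisfies $2^j\le10m/m_0$, which proves the length bound. Each call makes at most four calls to the preceding level, and its remaining work is polynomial (Methods). ∎

Starting from a fixed net with $m_0=5$, every dense pair therefore has a polynomial-time $m$-compiler of length $O(m^\beta)$.

### Quantum compiling by any algebraic base

Mirror words do not depend on the target, so they can be computed in advance. To obtain short ones we use the following known consequence of the spectral gap, derived in Methods.

**Lemma 3.** *A dense pair with algebraic entries has an $m$-compiler with output length $O(m)$ and running time $2^{O(m)}$.*

*Proof of Theorem 1.* Assume $n\ge2$ and let $M=\lceil\Lambda\rceil$. Define decreasing levels of precision by

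$$n_0=n,\qquad n_{i+1}=\lceil n_i/M\rceil+4 .$$

Then $n_i\le n/M^i+10$. Let $D$ be the least integer with $M^D\ge n$. We have $D\le\sqrt{\log n}+1$ and $n_D\le11$.

*Execution.* We build an $n_i$-compiler for each level $i$. Level $D$ looks the target up in a fixed $2^{-11}$-net of words in $U,V$.

At level $i<D$, put $k=n_{i+1}$. First call level $i+1$, obtaining $m=k$ bits of precision. While $m<n_i$, apply Lemma 1(a), using a stored mirror word of order $m$ and using level $i+1$ as the pointer. Each round increases $m$ by $k-4\ge n_i/M$, so there are at most $M$ rounds. The orders $m$ that occur depend only on $n$.

*Precompilation.* Let $m_0=\max(5,\lceil n/M\rceil)$. Compute the required mirror words of order $m\le m_0$ by Lemma 3. Compute those of higher order by Lemma 2, starting from the $m_0$-compiler of Lemma 3. The total time is $2^{O(m_0)}\mathrm{poly}(n)=2^{O(n/\Lambda)}$.

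Since $m\le n\le Mm_0$, the stored word of order $m$ has length $O(mM^{\beta-1})$. The table therefore contains $O(M^\beta\sum_{i<D}n_i)=O(n\Lambda^\beta)$ gates. All stored words are words in $U,V$. Hence so is every output, and the level above may reverse it as in (1).

*Length.* For a suitable constant $C\ge1$, the output length at level $i$ is at most $L_i$, where

$$L_D=C,\qquad L_i=(4M+1)L_{i+1}+CM^\beta n_i .$$

For $i<D$ we have $M^in_i\le11n$. Also $M^D<Mn$ and $5^D\le5\Lambda^\beta$. Therefore

$$L_0\le C(5M)^D+CM^\beta\sum_{i<D}(5M)^in_i=O(5^DM^\beta n)=O(n\Lambda^{2\beta}),$$

and $2\beta<5$.

*Time.* There are at most $(2M+1)^i$ calls at level $i$. Apart from its recursive calls, each makes at most $M$ rounds, and each round takes time quasi-linear in $L_i$ (Methods). Since $(2M+1)^iL_i\le L_0$, the total is $DML_0\cdot\mathrm{polylog}(n)=n\Lambda^{O(1)}$. ∎

### Quantum compiling by the HRC base in polynomial time

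For the HRC base, short mirror words can be constructed directly. Represent the quaternion units by

$$\mathbf i=\begin{pmatrix}\mathrm i&0\\0&-\mathrm i\end{pmatrix},\qquad \mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathbf k=\begin{pmatrix}0&\mathrm i\\ \mathrm i&0\end{pmatrix}.$$

Up to the factor $1/\sqrt5$, the gates $V_3,V_2,V_1$ of ref. [3] are

$$a=1+2\mathbf i,\qquad b=1+2\mathbf j,\qquad c=1+2\mathbf k .$$

The construction rests on a symmetry hidden among the words of length six. Set

$$r_1=\mathbf i-\mathbf j-\mathbf k,\qquad r_2=-\mathbf i+\mathbf j-\mathbf k,\qquad r_3=-\mathbf i-\mathbf j+\mathbf k .$$

Direct multiplication gives two instances of quaternion metacommutation [14]:

$$r_1(-3+4\mathbf k)=ab\,r_2=4-7\mathbf i-\mathbf j+3\mathbf k,$$

$$r_1(-3-4\mathbf k)=ba\,r_2=-4+\mathbf i+7\mathbf j+3\mathbf k .$$

As rotations, $-3\pm4\mathbf k=c^{\pm2}$. Permuting $\mathbf i\to\mathbf j\to\mathbf k\to\mathbf i$ cyclically, we obtain

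$$r_1c^{\pm2}r_2^{-1}\in\{ab,ba\},\qquad r_2a^{\pm2}r_3^{-1}\in\{bc,cb\},\qquad r_3b^{\pm2}r_1^{-1}\in\{ca,ac\}. \tag{5}$$

Let $\Sigma$ consist of all products of the eight *blocks* $c^{\pm2}a^{\pm2}b^{\pm2}$, with independent signs. By (5), conjugation by $r_1$ turns each block into an inverse-free word of length six. Thus $r_1\Sigma r_1^{-1}$ consists of words in the base.

Let $S=1+\mathbf i$ be the quarter-turn about $x=(1,0,0)$, and let $X=S^2$. Conjugation by $S$ sends $a,b,c$ to $a,c,b^{-1}$. The map

$$\rho(u)=Su^{-1}S^{-1}$$

reverses the order of products. For signs $\epsilon_1,\epsilon_2,\epsilon_3$ it gives

$$\rho\big(c^{2\epsilon_1}a^{2\epsilon_2}b^{2\epsilon_3}\big)=c^{-2\epsilon_3}a^{-2\epsilon_2}b^{2\epsilon_1}.$$

So $\rho$ preserves $\Sigma$ and the number of blocks. Moreover, $\rho^2(u)=XuX$.

We use $\rho$ in an iteration that doubles the length and squares a small parameter. Related iterations appear in fixed-point search [15] and in the cancellation words of refs. [8,12]. Ref. [12] also tunes a seed to reach a prescribed scale.

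**Lemma 4.** *Let $X'=r_1Xr_1^{-1}$. For every $m\ge3$, one can find in polynomial time a word $z_m$ of length $O(m\log^\beta m)$ such that*

$$3\cdot2^{-m}\le d(z_m,X')\le5\cdot2^{-m}.$$

*Proof.* For $u\in\Sigma$, put $v=ux$ and $t(u)=x\cdot v$. Let $S_v=uSu^{-1}$ be the quarter-turn about $v$, and define

$$u^+=u\rho(u)=S_vS^{-1}\in\Sigma .$$

Since $Sx=x$ and $S_vx=(v\cdot x)v+v\times x$, we have

$$t(u^+)=t(u)^2. \tag{6}$$

Next define

$$Z(u)=u^+\rho^2(u^+)\,u^+=(u^+X)^3X\in\Sigma .$$

The rotation $u^+X=S_vS$ has unit quaternion $(1+v)(1+\mathbf i)/2$, whose real part is $(1-t(u))/2$. For $t=t(u)\in[0,1]$, it follows that

$$d(Z(u),X)=6\arccos\frac{1-t}{2}-2\pi .$$

The right side vanishes at $t=0$, and its derivative lies in $[3,2\sqrt3]$. Hence

$$3t\le d(Z(u),X)\le3.5\,t. \tag{7}$$

Choose $j$ with $2^j\le m<2^{j+1}$, and put

$$\tau=(1.2\cdot2^{-m})^{1/2^j}\in(1/4,1).$$

Two of the blocks form a dense pair (Methods). Apply Lemma 2 to this pair, pointing $x$ at a unit vector whose first coordinate is $\tau$. This gives $u_0\in\Sigma$ with $O(\log^\beta m)$ blocks and

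$$|t(u_0)-\tau|\le\frac1{40m}.$$

Apply $u\mapsto u^+$ exactly $j$ times to obtain $u_j$. By (6),

$$t(u_j)=1.2\cdot2^{-m}(1+\eta)^{2^j},\qquad|\eta|\le\frac1{10m}.$$

Thus $1.08\le2^mt(u_j)\le1.33$. By (7), the word $z_m=r_1Z(u_j)r_1^{-1}$ lies at the required distance from $X'$. It has $6\cdot2^j$ times as many blocks as $u_0$. ∎

It remains to convert $X'$ into the half-turn belonging to a dense pair.

**Lemma 5.** *For the dense pair $U=a^2b$, $V=ca^2$, a mirror word of order $m$ and length $O(m\log^\beta m)$ can be found in polynomial time.*

*Proof.* We have

$$U=-3+4\mathbf i-6\mathbf j+8\mathbf k,\qquad V=-3+4\mathbf i+8\mathbf j-6\mathbf k .$$

Both axes are perpendicular to $(1,-2,-2)$, so this is the axis of $J$.

The axis of $X'$ is $r_1x=-\frac13(1,2,2)$. The gates $b$ and $c$ rotate about the second and third coordinate axes by the angle with cosine $-3/5$ and sine $4/5$. Hence $b$ sends $(1,2,2)$ to $(1,2,-2)$, and $c^{-1}$ sends this to $(1,-2,-2)$. Therefore

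$$J=c^{-1}b\,X'\,b^{-1}c. \tag{8}$$

We now replace the two inverse letters. The word $z_{m+5}^2$ is within $10\cdot2^{-m-5}<2^{-m-1}$ of the identity. So is each of its cyclic shifts, because a cyclic shift is a conjugate (a device also used in ref. [16]). By (5), the word contains both $b$ and $c$.

Shift it to end in $b$ and delete that last letter. The remaining word $b'$ is within $2^{-m-1}$ of $b^{-1}$. Obtain $c'$ in the same way, and set

$$y_m=c'\,b\,z_m\,b'\,c .$$

By (8) and bi-invariance, $d(y_m,J)$ differs from $d(z_m,X')$ by at most $2^{-m}$. Lemma 4 now gives (2). ∎

*Proof of Theorem 2.* Take $k=\lceil n^{1/\beta}\rceil+4$. For the pair of Lemma 5, Lemma 2 gives a polynomial-time $k$-compiler, and hence a $k$-pointer, of length $O(k^\beta)=O(n)$.

Compile the target to $k$ bits. Then apply Lemma 1(a) repeatedly, using the mirror words of Lemma 5, until the precision reaches $n$ bits. These mirror words need not be words in $U,V$, because only the outputs of the pointer are reversed.

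There are at most $n/(k-4)\le n^{1-1/\beta}$ rounds. Each adds $O(n\log^\beta n)$ gates and takes polynomial time. Finally, $2-1/\beta=1.5693\ldots<1.57$. ∎

## Discussion

The table compares single-qubit compilers, with $n=\log(1/\delta)$.

| Compiler | Inverses needed | Length exponent | Precompilation | Execution | Status |
|---|---|---|---|---|---|
| Reinforcement learning [3] | no | $1.25$ | training | $O(n^{1.25})$ | numerical fit; may fail |
| Yehuda [8] | yes | $1.138$ | polynomial | polynomial | proven |
| Bouland–Shyaka–Zhang [12] | no | $2.988$ | polynomial | polynomial | proven |
| Theorem 1, algebraic bases | no | $1+o(1)$ | $\delta^{-o(1)}$ | $n^{1+o(1)}$ | proven |
| Theorem 2, HRC base | no | $1.57$ | polynomial | polynomial | proven |

Theorem 1 determines the optimal exponents in the setting of ref. [3]. Neither the length nor the time needed to write the output can have exponent below one, and both attain it for every target. The precompilation is also asymptotically cheaper than listing a single $\delta$-net, which has $\Omega(\delta^{-3})$ elements. Theorem 2 brings the exponent below two for the inverse-free HRC base even when all computation must take polynomial time.

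These results are asymptotic. We have run no simulations and claim no advantage at fidelity $0.99$, where the factor $\Lambda^5$ is large. For special bases with inverses, the conjectural $O(n)$ algorithms [9,10] remain shorter. Identity (1) is specific to one qubit.

The precompilation in Theorem 1 is superpolynomial in $n$, and we have not obtained exponent $1+o(1)$ in fully polynomial time. For the HRC base, the gap has a specific cause. The words of Lemma 5 are short, but they need not be words in $U,V$, so (1) cannot invert them inside a deeper recursion. An efficient construction of mirror words of length $m^{1+o(1)}$ in the letters $U,V$ themselves would close this gap.

## Methods

### Generation of dense pairs

The proper closed subgroups of $SO(3)$ are the cyclic, dihedral and polyhedral groups, together with $SO(2)$ and $O(2)$. In each of them, any two rotations by angles below $2\pi/5$ commute, and so do any two elements of infinite order. Two noncommuting rotations of either kind therefore form a dense pair.

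Words in a dense pair are themselves dense, since a closed subsemigroup of a compact group is a group. For a universal base, density supplies two noncommuting words with small angles.

For the explicit pairs, recall that twice the real part of a unit quaternion of finite order is an algebraic integer. The normalized quaternions of $a^2b$ and $ca^2$ both have real part $-3/5^{3/2}$, so they have infinite order. The same holds for the two blocks

$$c^2a^2b^2=\tfrac1{125}(-91+84\mathbf i-12\mathbf j-12\mathbf k),\qquad c^2a^{-2}b^2=\tfrac1{125}(37+12\mathbf i+84\mathbf j+84\mathbf k).$$

In each pair the axes are distinct, so the two elements do not commute.

### Spectral gap and exhaustive search

We prove Lemma 3 by the argument of ref. [1], using the standard passage to sets without inverses [17].

Bourgain and Gamburd [2] proved that a finite subset of $SU(2)$ with algebraic entries that generates a dense subgroup has a spectral gap. For our pair, this means that there is $\kappa>0$ such that

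$$\|f-Uf\|^2+\|f-Vf\|^2\ge\kappa\|f\|^2$$

for all mean-zero $f\in L^2(SO(3))$, where rotations act by left translation. Put $T=(1+U+V)/3$. For such $f$ of norm one,

$$\|Tf\|^2=1-\tfrac19\big(\|f-Uf\|^2+\|f-Vf\|^2+\|Uf-Vf\|^2\big)\le1-\kappa/9=:\lambda^2 .$$

Let $A$ and $B$ be the balls of radius $2^{-m-2}$ about the identity and about $g$. They have Haar measure $\mu=\Omega(8^{-m})$. Then

$$\langle T^\ell\mathbf 1_A,\mathbf 1_B\rangle\ge\mu^2-\lambda^\ell\mu ,$$

which is positive for some $\ell=O(m)$ independent of $g$. Hence some word $w$ with at most $\ell$ letters $U,V$ satisfies $wA\cap B\ne\emptyset$, and so $d(w,g)\le2^{-m-1}$.

Enumerate words by length, computing distances to $m+O(1)$ bits. This finds a word within $2^{-m}$ of $g$ in time $2^{O(m)}$. ∎

### Finite-precision arithmetic

Times count bit operations on a random-access machine. The target is supplied to $O(n)$ bits, and running the compiler with $n+1$ in place of $n$ absorbs its rounding.

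The rotation matrices of the base lie in a fixed number field. The entries of a word of length $\ell$ therefore have exact descriptions of $O(\ell)$ bits. A balanced product tree with fast integer multiplication computes them in time $\ell\cdot\mathrm{polylog}(\ell)$.

In Lemma 1, first replace $s_e$ and $E$, or $s_e$ and $p',q'$, by rational approximations with error at most $2^{-m-k-6}$. The required axes then follow from a bounded number of arithmetic operations, comparisons and square roots on rationals of $O(m+k)$ bits. Every nonzero intermediate value is an algebraic number of bounded degree and logarithmic height $O(m+k)$, so its modulus is at least $2^{-O(m+k)}$. Working with $O(m+k)$ bits is therefore enough, and takes quasi-linear time.

The inputs to the pointer are rounded to rational unit vectors within $2^{-k-6}$. Together these roundings add less than $2^{-m-k}$ to the error. The proof of Lemma 1 gave at most $12\cdot2^{-m-k}$, while its statement allows $16\cdot2^{-m-k}$.

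The remaining roundings are also covered. The proof of Lemma 1 needs only $\theta\le\sigma$, whereas its hypotheses give $\theta\le\sigma/2$. A compiled mirror word lies at distance between $3\cdot2^{-m}$ and $5\cdot2^{-m}$ from $J$, strictly inside the interval (2).
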